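\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,url}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newcommand{\scrr}{\mathcal{R}}
\newcommand{\sfS}{\mathsf{S}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\sfB}{\mathsf{B}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\EAZ}{\mathop{\rm EAZ}\nolimits}
\newcommand{\diag}{\mathop{\rm diag}\nolimits}
\newcommand{\col}[1]{\langle #1\rangle}

\title{Total positivity of the associated Stirling subset triangle\\
and of some related Bell matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the lower-triangular matrix that enumerates set partitions by
number of blocks, with a weight $w$ for each singleton. We show that it is
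totally positive if and only if $0\le w\le 1$. The case $w=0$ is the
triangle of associated Stirling subset numbers. We then extend this to a
four-parameter family, which proves, for nonnegative real parameters, the
case $a=0$, $f=g$ of a conjecture of Chen, Deb, Dyachenko, Gilmore and
Sokal; the general conjecture is not settled here. The production matrices
involved are not totally positive. We get around this by using
transposed binomial matrices to move an exponential Riordan array
along a curve. We prove that total positivity holds at all points of such a
curve or at none, and we verify it at one point by a new criterion for
matrices of complete symmetric functions.
\end{abstract}

\noindent
{\bf Mathematics Subject Classification (MSC 2020) codes:}
05A15 (Primary); 05A18, 05A20, 11B73, 15B48 (Secondary).

\section{Introduction and statement of results}

The associated Stirling subset number $s_{n,k}$ counts the partitions of
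$[n]=\{1,\ldots,n\}$ into $k$ blocks, none of which is a singleton. These
classical numbers \cite[pp.~221--222]{Comtet} satisfy
\begin{equation}
 s_{n,k}\;=\;k\,s_{n-1,k}\,+\,(n-1)\,s_{n-2,k-1}\;,
 \label{eq.rec}
\end{equation}
and their table begins
\begin{center}
\begin{tabular}{c|rrrrr}
$n\setminus k$ & 0&1&2&3&4\\ \hline
0&1\\
1&0\\
2&0&1\\
3&0&1\\
4&0&1&3\\
5&0&1&10\\
6&0&1&25&15\\
7&0&1&56&105\\
8&0&1&119&490&105
\end{tabular}
\end{center}
More generally, let $s_{n,k}(w)$ enumerate all partitions of $[n]$ into $k$
blocks, with a weight $w$ for each singleton. Then $s_{n,k}(0)=s_{n,k}$,
and $s_{n,k}(1)$ is the ordinary Stirling subset number.

We call a real matrix \emph{totally positive} (TP) when it has no negative
minor.\footnote{Part of the literature says ``totally nonnegative'' for
this property.} A matrix of polynomials is \emph{coefficientwise totally
positive} when no minor has a negative coefficient. The ordinary Stirling
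subset triangle is TP by a planar-network argument of Brenti
\cite{Brenti95}. That argument applies when the coefficients of the
recurrence depend only on $n$, or only on $k$. In \eqref{eq.rec} one
coefficient depends on $k$ and the other on $n$, and as far as we know the
total positivity of $(s_{n,k})$ has been open. We begin by establishing it:

\begin{theorem}\label{thm1}
Let $w$ be real. The matrix $\sfS(w)=(s_{n,k}(w))_{n,k\ge0}$ is totally
positive if and only if $0\le w\le1$. In particular, the associated
Stirling subset triangle is totally positive.
\end{theorem}

The recurrence \eqref{eq.rec} belongs to a family introduced by Chen, Deb,
Dyachenko, Gilmore and Sokal \cite{CDDGS}. They define
$\sfT(a,c,d,e,f,g)=(T(n,k))_{n,k\ge0}$ by $T(0,k)=\delta_{k0}$,
$T(-1,k)=0$ and, for $n\ge1$,
\begin{multline}
 T(n,k)\;=\;[a(n-k)+c]\,T(n-1,k-1)\,+\,(dk+e)\,T(n-1,k)\\
 +\,[f(n-2)+g]\,T(n-2,k-1)\;.
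 \label{eq.T}
\end{multline}
After checking the leading $13\times13$ submatrix, they proposed:

\begin{conjecture}[{\cite[Conjecture~1.4]{CDDGS}}]\label{conj}
The matrix $\sfT(a,c,d,e,f,g)$ is coefficientwise totally positive in its
six indeterminates.
\end{conjecture}

This contains Brenti's conjecture \cite{Brenti96} on the Eulerian triangle.
Brenti's networks handle the cases $a=d=0$ and $a=f=0$, and the case
$d=f=g=0$ is the main theorem of \cite{CDDGS}. Recently Mao \cite{Mao}
treated the minors of size at most~3 for the Eulerian triangle and for a
family of its generalizations. None of these results allows $d$ and $f$ to
be nonzero together. Our second theorem does so, for minors of every size:

\begin{theorem}\label{thm2}
Let $c,d,f\ge0$ be real and let $e$ be an indeterminate. Then
$\sfT(0,c,d,e,f,f)$ is coefficientwise totally positive in $e$. In
particular, it is totally positive for all real $c,d,e,f\ge0$.
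\end{theorem}

Taking $(c,d,e,f)=(w,1,0,1-w)$ gives $\sfS(w)$. We stress that
Theorem~\ref{thm2} falls short of Conjecture~\ref{conj} in two ways: it
assumes $a=0$ and $f=g$, and it is pointwise rather than coefficientwise in
$c,d,f$.

The proof requires one further parameter. For a sequence
$\mathbf{x}=(x_m)_{m\ge1}$, let $B_{n,k}(\mathbf{x})$ enumerate the
partitions of $[n]$ into $k$ blocks with a weight $x_m$ for each block of
size $m$. We call $\sfB(\mathbf{x})=(B_{n,k}(\mathbf{x}))_{n,k\ge0}$ the
\emph{Bell matrix} of $\mathbf{x}$. Our most general result is:

\begin{theorem}\label{thm3}
Let $0\le\alpha\le\beta$ and $p,q\ge0$, and define $\mathbf{x}$ by
\begin{equation}
 x_1=p\,,\qquad x_{m+1}=\beta x_m+q\,\alpha^{m-1}\quad(m\ge1)\,,
 \label{eq.x}
\end{equation}
where $0^0=1$. Then the Bell matrix $\sfB(\mathbf{x})$ is totally positive.
\end{theorem}

One step of our method has a parallel in the work of Chen and Sokal \cite{CS} on matrices
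that enumerate rooted trees (see also \cite{Sokal,Zhu}). They regard a
triangle as an exponential Riordan array, and they compute the effect on its
production matrix of conjugation by a binomial matrix. In their examples
the production matrix and its conjugates are TP. In ours, the production
matrix already has a negative entry (Section~\ref{sec.riordan}). We
translate the base point of the array, which conjugates its production
matrix by \emph{transposed} binomial matrices. This produces a
one-parameter family of production matrices, and we show that their output
matrices are either all TP or all not TP (Theorem~\ref{thm.translate}).
When $0<\alpha<\beta$ the family has one member that can be treated
directly. The case $\alpha=0$, which yields Theorems~\ref{thm1} and
\ref{thm2}, follows by a limit.

The paper is arranged as follows. Section~\ref{sec.prelim} recalls the
standard facts that we use. Section~\ref{sec.criterion} proves a
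total-positivity criterion for matrices of complete symmetric functions.
Section~\ref{sec.translate} proves the translation theorem.
Section~\ref{sec.proofs} combines the two and deduces Theorems~\ref{thm3},
\ref{thm2} and \ref{thm1}, in that order.

\section{Preliminaries}\label{sec.prelim}

\subsection{Total positivity}

Infinite matrices are indexed from $0$. An entrywise limit of TP matrices
is TP. By the Cauchy--Binet formula, a product of TP matrices is TP
whenever the series defining its entries converge: truncate the inner index
and pass to the limit. The same formula applies to finite products in the
coefficientwise order.

A minor of size $m$ will be called \emph{initial} if it uses the columns
$0,1,\ldots,m-1$; its rows are arbitrary. Put $J=\diag((-1)^n)_{n\ge0}$.

\begin{lemma}\label{lem.tp}
Let $L$ be a real lower-triangular matrix with positive diagonal entries.
\begin{itemize}
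\item[(a)] $L$ is TP if and only if all its initial minors are nonnegative.
\item[(b)] $L$ is TP if and only if $JL^{-1}J$ is TP.
\end{itemize}
\end{lemma}

For finite matrices, (a) is \cite[Corollary~2.2]{Ando} (see also
\cite{Cryer73}), and (b) follows from Jacobi's formula for the minors of an
inverse \cite[Chapter~1]{Pinkus}. The infinite versions follow by
considering leading principal submatrices.

The binomial matrix $(B_\xi)_{nk}=\binom nk\xi^{n-k}$ is coefficientwise TP
in $\xi$ \cite[Section~2.1]{CS}. With $D=\diag(n!)_{n\ge0}$, define the
rescaled transpose
\begin{equation}
 U_\tau\;=\;D\,B_\tau^{\rm T}\,D^{-1}\,,\qquad
 (U_\tau)_{nj}\;=\;\frac{\tau^{j-n}}{(j-n)!}\quad(j\ge n)\,.
\end{equation}
It is unit-upper-triangular, and it is TP for $\tau\ge0$.

\subsection{Exponential Riordan arrays and production matrices}
\label{sec.riordan}

We use the notation of \cite[Section~2]{CS}. For formal power series $F,G$
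with $G(0)=0$, the exponential Riordan array $\scrr[F,G]$ has entries
$\frac{n!}{k!}[t^n]\,F(t)G(t)^k$. The product rule is
\[
 \scrr[F_1,G_1]\,\scrr[F_2,G_2]\;=\;\scrr[F_1\cdot(F_2\circ G_1),\,G_2\circ G_1]\;.
\]
Since $B_\xi=\scrr[\E^{\xi t},t]$ and $J=\scrr[1,-t]$, it gives
\begin{equation}
 B_\xi\,\scrr[1,G]=\scrr[\E^{\xi t},G]\,,\qquad
 J\,\scrr[1,G]^{-1}J=\scrr[1,-\bar G(-t)]\,.
 \label{eq.products}
\end{equation}
In the second identity $G'(0)\ne0$, and $\bar G$ is the compositional
inverse of $G$. By the exponential formula,
\begin{equation}
 \sfB(\mathbf{x})\;=\;\scrr[1,G]\qquad\hbox{with}\quad
 G(t)=\sum_{m\ge1}x_m\frac{t^m}{m!}\;.
 \label{eq.bell}
\end{equation}

Let $\Delta$ be the matrix with $1$ on the superdiagonal and $0$ elsewhere.
When $G'(0)\ne0$, the production matrix of $M=\scrr[1,G]$ is
$P=M^{-1}\Delta M$. It equals the matrix $\EAZ(A,0)$ with entries
$\frac{n!}{k!}\,k\,[y^{n-k+1}]A(y)$, where $A=G'\circ\bar G$. If $P$ is TP,
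then so is $M$. This sufficient condition is of no help for $\sfS(w)$: the
identity $\Delta M=MP$ gives $P_{2,1}=-(1-w)/w^3$, which is negative for
$0<w<1$.

\subsection{Power series with nonnegative coefficients}

Pringsheim's theorem \cite[Theorem~IV.6]{FS} states that a power series with
nonnegative coefficients and radius of convergence $\rho\in(0,\infty)$ is
singular at $\rho$. We use it in the following form.

\begin{lemma}\label{lem.pring}
Let $G$ be real-analytic on an open interval containing $[0,\tau]$, and
suppose that its Taylor coefficients at $0$ are nonnegative. Then the Taylor
series has radius of convergence greater than $\tau$, and it represents $G$
in a neighborhood of $[0,\tau]$.
\end{lemma}

\begin{proof}
The radius $\rho$ is positive, and the sum agrees with $G$ on the part of
$(-\rho,\rho)$ where $G$ is defined. If $\rho\le\tau$, the expansion of $G$
about $\rho$ would continue the sum analytically across $\rho$,
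contradicting Pringsheim's theorem.
\end{proof}

\section{A criterion for matrices of complete symmetric functions}
\label{sec.criterion}

By a \emph{list} we mean a finite sequence
$X=(X_1\ge X_2\ge\cdots\ge X_r)$ of nonnegative real numbers, of length
$|X|=r\ge1$. Zero entries count towards the length. We set $X_i=0$ for
$i>r$. To a list we attach the series
\begin{equation}
 \col{X}\;=\;\frac{t^{r-1}}{\prod_{i=1}^r(1-X_it)}
 \;=\;\sum_{n\ge r-1}h_{n-r+1}(X_1,\ldots,X_r)\,t^n\;,
 \label{eq.col}
\end{equation}
and we identify this series with the column vector of its coefficients.
As \eqref{eq.col} is symmetric in the entries, we may write them in any
order. For any multiset $S$ and numbers $x,y$, subtracting the two
fractions gives
\begin{equation}
 \col{S,y}-\col{S,x}\;=\;(y-x)\,\col{S,x,y}\;.
 \label{eq.exchange}
\end{equation}
This is the classical recurrence for divided differences.

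For lists $X$ and $Y$, define
\[
 X\le Y\iff X_i\le Y_i\ \hbox{ for all }i\ge1\,,\qquad
 X\prec Y\iff X_i\le Y_{i+1}\ \hbox{ for all }i\ge1\,.
\]
Three facts are immediate:
\begin{itemize}
\item[(i)] $X\prec Y$ implies $X\le Y$.
\item[(ii)] $X'\le X\prec Y$ implies $X'\prec Y$.
\item[(iii)] If all entries of $X$ are zero, then $X\prec Y$ for every $Y$.
\end{itemize}
A \emph{chain} is a sequence of lists $X^1\prec X^2\prec\cdots$ with
$|X^1|\le|X^2|\le\cdots$. By (i) and (ii), a subsequence of a chain is a
chain.

\begin{theorem}[Chain criterion]\label{thm.chain}
If $X^1,X^2,\ldots$ is a chain, then the matrix with columns
$\col{X^1},\col{X^2},\ldots$ is totally positive.
\end{theorem}

\begin{proof}
Fix rows $n_1<\cdots<n_m$. For a chain $\mathbf{X}=(X^1,\ldots,X^m)$, let
$\mathcal{D}(\mathbf{X})$ be the determinant formed from these rows of
$\col{X^1},\ldots,\col{X^m}$. It suffices to show that
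$\mathcal{D}(\mathbf{X})\ge0$ for every such chain.

If $|X^m|>n_m+1$, the last column vanishes and $\mathcal{D}(\mathbf{X})=0$.
The other chains have total length $\sum_j|X^j|\le m(n_m+1)$. For these we
use downward induction on the total length and, at fixed total length,
upward induction on the total number of nonzero entries.

\medskip\noindent
{\bf Case 1: Two of the lists have equal length.}
Take the largest $j$ with $|X^j|=|X^{j+1}|$. Write $X=X^j$, $Y=X^{j+1}$,
and let $r$ be their common length. Starting from $X$, replace $X_i$ by
$Y_i$ successively for $i=1,\ldots,r$. By \eqref{eq.exchange},
\begin{equation}
 \col{Y}\;=\;\col{X}\,+\,\sum_{i=1}^r(Y_i-X_i)\,\col{V^i}\,,\qquad
 V^i=(Y_1,\ldots,Y_i,X_i,\ldots,X_r)\,.
 \label{eq.telescope}
\end{equation}
Since $Y_i\ge X_i$, the coefficients are nonnegative and each $V^i$ is
weakly decreasing as written. Thus $V^i$ is a list of length $r+1$, with
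\[
 V^i_l=Y_l\quad(l\le i)\,,\qquad V^i_l=X_{l-1}\quad(l>i)\,.
\]
We claim that
\begin{equation}
 X\;\prec\;V^i\;\le\;Y\;.
 \label{eq.sandwich}
\end{equation}
Indeed, $V^i_{l+1}$ equals $Y_{l+1}\ge X_l$ if $l<i$, and equals $X_l$ if
$l\ge i$. This proves the first relation. For the second, $V^i_l=Y_l$ if
$l\le i$, and $V^i_l=X_{l-1}\le Y_l$ if $l>i$.

If $j+2\le m$, then \eqref{eq.sandwich} and (ii) give $V^i\prec X^{j+2}$,
and the maximality of $j$ gives $r+1\le|X^{j+2}|$. So replacing $Y$ by
$V^i$ in $\mathbf{X}$ yields a chain of greater total length. Now
substitute \eqref{eq.telescope} in column $j+1$. The term $\col{X}$ repeats
column $j$ and contributes zero. Every other term is nonnegative by
induction.

\medskip\noindent
{\bf Case 2: The lengths are strictly increasing.}
If all entries of all lists vanish, the columns are unit vectors whose
nonzero positions strictly increase. Then $\mathcal{D}(\mathbf{X})$ is $0$
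or $1$.

Otherwise, take the smallest $j$ such that $X^j$ has a nonzero entry $x$,
and let $S$ be the multiset of its remaining entries. By
\eqref{eq.exchange},
\[
 \col{X^j}\;=\;\col{S,0}\,+\,x\,\col{S,x,0}\;.
\]
After sorting, both lists on the right are $\le X^j$. By (ii) they are
$\prec X^{j+1}$ if $j<m$. By (iii) they are $\succ X^{j-1}$ if $j>1$. Their
lengths are $|X^j|$ and $|X^j|+1$, and the latter is at most $|X^{j+1}|$ if
$j<m$. So either one may replace $X^j$, and the result is a chain. The
first chain has the same total length as $\mathbf{X}$ and fewer nonzero
entries; the second has greater total length. Both determinants are
nonnegative by induction.
\end{proof}

{\bf Remarks.}
1. When each list is obtained from the preceding one by adjoining an entry,
total positivity is classical \cite{Brenti95}. The point of
Theorem~\ref{thm.chain} is that all the entries may change from one column
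to the next.

2. The relation $\prec$ cannot be weakened to $\le$. For the lists $(2)$,
$(3,0)$, $(4,0,0)$, the minor in rows $1,2,3$ equals $-2$.

\section{Translation of exponential Riordan arrays}\label{sec.translate}

Let $\Gamma$ be a real-analytic function on an open interval $I$, with
$\Gamma'>0$ on $I$. For each base point $s\in I$, put
\begin{equation}
 G_s(t)\;=\;\Gamma(s+t)-\Gamma(s)\,,\qquad M_s\;=\;\scrr[1,G_s]\,.
 \label{eq.Ms}
\end{equation}
The matrix $M_s$ is lower-triangular, with positive diagonal entries
$\Gamma'(s)^n$.

\begin{theorem}[Translation theorem]\label{thm.translate}
If $M_s$ is totally positive for one $s\in I$, then it is totally positive
for every $s\in I$.
\end{theorem}

We first move the base point to the right.

\begin{lemma}\label{lem.forward}
Let $s<s'$ be points of $I$, and suppose that $M_s$ is TP. Put $\tau=s'-s$
and $\gamma=\Gamma(s')-\Gamma(s)$. Then
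\begin{equation}
 U_\tau\,M_s\;=\;M_{s'}\,U_\gamma\;,
 \label{eq.intertwine}
\end{equation}
where the series on the left converge, and $M_{s'}$ is TP.
\end{lemma}

\begin{proof}
Column $1$ of $M_s$ consists of the derivatives of $G_s$ at $0$, so these
are nonnegative. By Lemma~\ref{lem.pring}, the Taylor series of $G_s$, and
hence that of each power $G_s^k$, converges on a disc of radius greater than
$\tau$. Therefore
\[
 (U_\tau M_s)_{nk}
 \;=\;\sum_{j\ge n}\frac{\tau^{j-n}}{(j-n)!}
      \Bigl(\frac{G_s^k}{k!}\Bigr)^{\!(j)}(0)
 \;=\;\Bigl(\frac{G_s^k}{k!}\Bigr)^{\!(n)}(\tau)\;.
\]
On the other hand, $G_s(\tau+t)=\gamma+G_{s'}(t)$, so that
\[
 \frac{G_s(\tau+t)^k}{k!}
 \;=\;\sum_{l=0}^k\frac{G_{s'}(t)^l}{l!}\,\frac{\gamma^{k-l}}{(k-l)!}\;.
\]
Differentiating $n$ times at $t=0$ proves \eqref{eq.intertwine}.

The left side of \eqref{eq.intertwine} is TP. Since $U_\gamma$ is
unit-upper-triangular, the first $m$ columns of $M_{s'}U_\gamma$ are the
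first $m$ columns of $M_{s'}$ times an $m\times m$ matrix of determinant
$1$. Hence $M_{s'}$ and $M_{s'}U_\gamma$ have the same initial minors.
Lemma~\ref{lem.tp}(a) now shows that $M_{s'}$ is TP.
\end{proof}

To move to the left, we apply the same lemma to the inverse function.

\begin{proof}[Proof of Theorem~\ref{thm.translate}]
Define $\Gamma^*(y)=-\Gamma^{-1}(-y)$ on the open interval $-\Gamma(I)$.
This function is real-analytic, with positive derivative. Let $M^*_y$ be
the matrices \eqref{eq.Ms} formed from $\Gamma^*$. For $y=-\Gamma(s)$ we
have
\[
 \Gamma^*(y+t)-\Gamma^*(y)
 \;=\;s-\Gamma^{-1}\bigl(\Gamma(s)-t\bigr)\;=\;-\bar G_s(-t)\;.
\]
So $M^*_{-\Gamma(s)}=JM_s^{-1}J$ by \eqref{eq.products}. By
Lemma~\ref{lem.tp}(b), $M_s$ is TP if and only if $M^*_{-\Gamma(s)}$ is TP.

Suppose that $M_s$ is TP, and let $s'\in I$. If $s'>s$, apply
Lemma~\ref{lem.forward} to $\Gamma$. If $s'<s$, then
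$-\Gamma(s')>-\Gamma(s)$. Lemma~\ref{lem.forward}, applied to $\Gamma^*$,
shows that $M^*_{-\Gamma(s')}$ is TP, and hence so is $M_{s'}$.
\end{proof}

{\bf Remarks.}
1. The matrix $\EAZ(A,0)$ represents the operator $A(y)\,d/dy$ on sequences
of derivatives at $0$, and $U_\gamma$ represents translation by $\gamma$.
The $A$-series of $M_{s'}$ is that of $M_s$ translated by $\gamma$. Thus
the production matrices of $M_s$ and $M_{s'}$ are conjugate by $U_\gamma$,
and \eqref{eq.intertwine} is the corresponding relation between their output
matrices. This is the transposed counterpart of the identity
$B_\xi^{-1}\EAZ(A,Z)B_\xi=\EAZ(A,Z+\xi A)$ of \cite[Section~2]{CS}.

2. The device of multiplying by a TP matrix and then extracting a
triangular factor is familiar from the LR algorithm \cite{Cryer76}. What is
special to Riordan arrays is that the new factor is explicit, both for the
array and for its inverse.

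\section{Proof of Theorems~\ref{thm1}, \ref{thm2} and \ref{thm3}}
\label{sec.proofs}

\subsection{One base point}

Fix $0<\alpha<\beta$, put $\delta=\beta-\alpha$, and let
\begin{equation}
 \Gamma(s)\;=\;\frac{\E^{\beta s}-\E^{\alpha s}}{\delta}\;.
 \label{eq.Gamma}
\end{equation}
Then $\Gamma'>0$ on $I=(s_*,\infty)$, where
$s_*=\delta^{-1}\log(\alpha/\beta)<0$. In particular $0\in I$.

\begin{proposition}\label{prop.base}
The matrix $M_0=\scrr[1,\Gamma]$ is totally positive.
\end{proposition}

\begin{proof}
For $k\ge0$, let $X^k$ be the list of length $k+1$ with entries
\[
 X^k_i\;=\;k\beta-(i-1)\delta\qquad(1\le i\le k+1)\,.
\]
Its smallest entry is $k\alpha\ge0$. The binomial theorem gives
\[
 \frac{\Gamma(t)^k}{k!}
 \;=\;\sum_{i=1}^{k+1}
   \frac{(-1)^{i-1}\exp(X^k_it)}{\delta^k\,(i-1)!\,(k+1-i)!}
 \;=\;\sum_{i=1}^{k+1}
   \frac{\exp(X^k_it)}{\prod_{j\ne i}(X^k_i-X^k_j)}\;.
\]
The ordinary generating function of column $k$ of $M_0$ is therefore
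\[
 \sum_{i=1}^{k+1}\frac{1}{\prod_{j\ne i}(X^k_i-X^k_j)}\;\frac{1}{1-X^k_it}\;,
\]
which is the partial-fraction expansion of $\col{X^k}$. For
$1\le i\le k+1$ we have
\[
 X^{k+1}_{i+1}-X^k_i\;=\;\beta-\delta\;=\;\alpha\;>\;0\;,
\]
and for $i>k+1$ both $X^{k+1}_{i+1}$ and $X^k_i$ vanish. So
$X^0\prec X^1\prec\cdots$ is a chain, and Theorem~\ref{thm.chain} applies.
\end{proof}

Up to signs, the inverse of $M_0$ is the coefficient matrix of the
Schl\"afli--Gessel--Seo polynomials discussed in \cite[Section~6]{Sokal}.
For us it serves only as the starting point of the translation.

\subsection{The Bell matrix $\sfB(\mathbf{x})$}

\begin{proof}[Proof of Theorem~\ref{thm3}]
By \eqref{eq.x} and \eqref{eq.bell}, $\sfB(\mathbf{x})=\scrr[1,G]$, where
$G$ is the unique solution of
\begin{equation}
 G''\;=\;\beta G'+q\,\E^{\alpha t}\,,\qquad G(0)=0\,,\quad G'(0)=p\,.
 \label{eq.ode}
\end{equation}

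Assume first that $0<\alpha<\beta$ and $p,q>0$. The function
\eqref{eq.Gamma} satisfies
$\Gamma''(s)=\beta\Gamma'(s)+\alpha\E^{\alpha s}$. Hence $G_s$ solves
\eqref{eq.ode} with parameters
\[
 p_s=\Gamma'(s)\,,\qquad q_s=\alpha\E^{\alpha s}\,.
\]
The ratio
\[
 \frac{p_s}{q_s}\;=\;\frac{(\beta/\alpha)\,\E^{\delta s}-1}{\delta}
\]
takes every positive value as $s$ ranges over $I$. Choose $s\in I$ with
$p_s/q_s=p/q$, and put $\rho=q/q_s>0$. Then $G=\rho\,G_s$, so
$\sfB(\mathbf{x})$ is $M_s$ with column $k$ multiplied by $\rho^k$. The
matrix $M_s$ is TP by Proposition~\ref{prop.base} and
Theorem~\ref{thm.translate}. Hence so is $\sfB(\mathbf{x})$.

Finally, the entries of $\sfB(\mathbf{x})$ are polynomials in
$\alpha,\beta,p,q$. The result therefore extends by continuity to the
closed region $0\le\alpha\le\beta$, $p,q\ge0$.
\end{proof}

{\bf Remark.} For fixed $p,q,\beta>0$ and small $\alpha$, the required base
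point is negative, and it tends to $-\infty$ as $\alpha\to0$. So it is the
leftward half of Theorem~\ref{thm.translate} that leads to
Theorems~\ref{thm1} and \ref{thm2}.

\subsection{The matrix $\sfT(0,c,d,e,f,f)$}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $G$ solve \eqref{eq.ode} with $(\alpha,\beta,p,q)=(0,d,c,f)$. By
Theorem~\ref{thm3}, $\scrr[1,G]$ is TP. Integrating \eqref{eq.ode} once
gives $G'=c+ft+dG$. Put $F_k(t)=\E^{et}G(t)^k/k!$ and $F_{-1}=0$. Then
\[
 F_k'\;=\;(dk+e)\,F_k\,+\,(c+ft)\,F_{k-1}\,,\qquad F_k(0)=\delta_{k0}\,.
\]
Extracting the coefficient of $t^{n-1}/(n-1)!$ gives exactly \eqref{eq.T}
with $a=0$ and $g=f$. Therefore, by \eqref{eq.products},
\[
 \sfT(0,c,d,e,f,f)\;=\;\scrr[\E^{et},G]\;=\;B_e\,\scrr[1,G]\;.
\]
The first factor is coefficientwise TP in $e$, and the second is a real TP
matrix. The Cauchy--Binet formula completes the proof.
\end{proof}

\subsection{The matrix $\sfS(w)$}

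\begin{proof}[Proof of Theorem~\ref{thm1}]
The matrix $\sfS(w)$ is the Bell matrix of $(w,1,1,\ldots)$. This is the
sequence \eqref{eq.x} with $(\alpha,\beta,p,q)=(0,1,w,1-w)$, so
Theorem~\ref{thm3} shows that $\sfS(w)$ is TP for $0\le w\le1$.

If $w<0$, the entry $s_{1,1}(w)=w$ is negative. If $w>1$, take
$\Gamma(s)=\E^s+(w-1)s$ on $I=\mathbb{R}$. Then $\Gamma'>0$, and
$M_0=\sfS(w)$. The minor of $M_s$ in rows $2,3$ and columns $1,2$ is
\[
 \begin{vmatrix}\Gamma''&(\Gamma')^2\\ \Gamma'''&3\Gamma'\Gamma''\end{vmatrix}
 \;=\;\Gamma'(s)\,\E^s\,\bigl[\,2\E^s-(w-1)\,\bigr]\;.
\]
It is negative for all sufficiently negative $s$. By
Theorem~\ref{thm.translate}, $M_0$ is not TP.
\end{proof}

{\bf Remarks.}
1. Shifting column $k$ of $(s_{n,k})$ upwards by $k$ places gives the Ward
triangle, whose total positivity is conjectured by Deb and Sokal
\cite[Conjecture~1.4]{DS}. Theorem~\ref{thm1} does not imply this, because
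such a shift need not preserve total positivity.

2. The sequence \eqref{eq.x} has generating function
\[
 \sum_{m\ge0}x_{m+1}t^m\;=\;\frac{p+(q-\alpha p)t}{(1-\alpha t)(1-\beta t)}\;.
\]
So Theorem~\ref{thm3} covers every Toeplitz-totally positive sequence whose
generating function is rational, with numerator of degree at most $1$ and
denominator of degree at most $2$. This suggests the following question. A
positive answer would also cover partitions in which every block has size at
least $r$, for each $r$.

\begin{question}
Is $\sfB(\mathbf{x})$ totally positive whenever $(x_{m+1})_{m\ge0}$ is
Toeplitz-totally positive?
\end{question}

\begin{thebibliography}{99}

\bibitem{Ando} T. Ando, Totally positive matrices,
Lin. Alg. Appl. {\bf 90}, 165--219 (1987).

\bibitem{Brenti95} F. Brenti, Combinatorics and total positivity,
J. Combin. Theory A {\bf 71}, 175--218 (1995).

\bibitem{Brenti96} F. Brenti, The applications of total positivity to
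combinatorics, and conversely, in {\em Total Positivity and its
Applications}, edited by M.~Gasca and C.A.~Micchelli
(Kluwer, Dordrecht, 1996), pp.~451--473.

\bibitem{CDDGS} X. Chen, B. Deb, A. Dyachenko, T. Gilmore and A.D. Sokal,
Coefficientwise total positivity of some matrices defined by linear
recurrences, S\'em. Lothar. Combin. {\bf 85B} (2021), arXiv:2012.03629.

\bibitem{CS} X. Chen and A.D. Sokal, Total positivity of some polynomial
matrices that enumerate labeled trees and forests. II. Rooted labeled trees
and partial functional digraphs, arXiv:2302.03999 (2023).

\bibitem{Comtet} L. Comtet, {\em Advanced Combinatorics}
(Reidel, Dordrecht, 1974).

\bibitem{Cryer73} C.W. Cryer, The $LU$-factorization of totally positive
matrices, Lin. Alg. Appl. {\bf 7}, 83--92 (1973).

\bibitem{Cryer76} C.W. Cryer, Some properties of totally positive matrices,
Lin. Alg. Appl. {\bf 15}, 1--25 (1976).

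\bibitem{DS} B. Deb and A.D. Sokal, Higher-order Stirling cycle and subset
triangles: Total positivity, continued fractions and real-rootedness,
arXiv:2507.18959 (2025).

\bibitem{FS} P. Flajolet and R. Sedgewick, {\em Analytic Combinatorics}
(Cambridge University Press, Cambridge, 2009).

\bibitem{Mao} J. Mao, Eulerian triangle is totally positive of order 3,
arXiv:2608.29224 (2026).

\bibitem{Pinkus} A. Pinkus, {\em Totally Positive Matrices}
(Cambridge University Press, Cambridge, 2010).

\bibitem{Sokal} A.D. Sokal, Total positivity of some polynomial matrices
that enumerate labeled trees and forests, I: Forests of rooted labeled
trees, Monatsh. Math. {\bf 200}, 389--452 (2023).

\bibitem{Zhu} B.-X. Zhu, Total positivity from the exponential Riordan
arrays, SIAM J. Discrete Math. {\bf 35}, 2971--3003 (2021).

\end{thebibliography}
\end{document}
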